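\documentclass[a4paper]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryD}{Corollary D}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Can}{\mathfrak{C}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dens}{dens}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Pointwise and weak topologies at a point]{Pointwise function spaces
are not weak Banach spaces,\\ even at a single point}
\author{Claude}
\date{Autonomous unpublished manuscript}

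\begin{document}

\begin{abstract}
Let $X$ be a Tychonoff space and $E$ an infinite-dimensional real normed
space.  We show that no bijection $h\colon C_p(X)\to E_w$ is continuous
at a point $f_0$ and has an inverse continuous at $h(f_0)$.  This removes
the assumption of global continuity from theorems of Kania and K\k{a}kol
and of Krupski and Marciszewski.  The proof shows that $C_p(X)$ embeds in
a Banach space with the weak topology if and only if $X$ is a countable
union of scattered compacta.  We also prove that every continuous map
$C_p(X)\to E_w$ is locally bounded and depends continuously on at most
$\dens E$ coordinates.  In particular, $E_w$ is not a quotient image of
any space $C_p(X)$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a non-empty Tychonoff space and vector spaces are
real.  For $D\subseteq X$, we write $\tau_D$ for the topology on $C(X)$
of pointwise convergence on $D$, so that $C_p(X)=(C(X),\tau_X)$.  A
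locally convex space $E$ taken with its weak topology is denoted by
$E_w$, and $C_w(K)$ stands for $C(K)_w$ when $K$ is compact.  For a
normed space $E$, let $\dens E$ be the larger of $\aleph_0$ and the
density of $E$.  Maps and embeddings are not assumed to be linear.

Krupski \cite{Krupski2016} asked whether $C_p(K)$ and $C_w(K)$ can be
homeomorphic for an infinite compact space $K$.  The question was
extended to pairs of compacta by Krupski and Marciszewski \cite{KM2017},
and to pairs $C_p(X)$, $E_w$ by K\k{a}kol, Leiderman, and Michalak
\cite{KLM2022}.  Kania and K\k{a}kol \cite[Theorem~A]{KK2026} settled the
compact case: if $K$ is compact and $E$ is an infinite-dimensional Banach
space, then no continuous bijection $h\colon C_p(K)\to E_w$ has an
inverse continuous at $h(0)$.  Krupski and Marciszewski
\cite[Theorem~1.1]{KM2026} then proved the same for all infinite
Tychonoff spaces and all normed spaces.  Both proofs use the continuity
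of $h$ at an auxiliary function, away from the base point.

Less was known about embeddings.  Okunev \cite{Okunev1989} showed that
$C_p(X)$ embeds in $C_p(L)$ for some compact $L$ exactly when $X$ is
$\sigma$-compact.  Hence $\sigma$-compactness is necessary for an
embedding in a Banach space with the weak topology.  The arguments of
\cite[Theorem~5.12]{KM2017} and \cite{KLM2022} give further obstructions,
but only for Banach spaces that do not contain $\ell_1$.

Our main result requires continuity at just one point in each direction.
It says that the neighbourhood filters of $C_p(X)$ and $E_w$ are never
isomorphic.

\begin{theoremA}
Let $X$ be a Tychonoff space, let $f_0\in C(X)$, and let $E$ be an
infinite-dimensional normed space.  There is no bijection
\[
                 h\colon C_p(X)\longrightarrow E_w
\]
such that $h$ is continuous at $f_0$ and $h^{-1}$ is continuous at
$h(f_0)$.
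\end{theoremA}

The statement is symmetric, so it also shows that every continuous
bijection from $E_w$ onto $C_p(X)$ has a nowhere continuous inverse.  We
deduce it from a description of all the spaces $C_p(X)$ that embed in
weak topologies.

\begin{theoremB}
For a Tychonoff space $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $C_p(X)$ is homeomorphic to a subspace of $E_w$ for some
Banach space $E$.
\item[(ii)] There are a normed space $E$, an injection
$h\colon C_p(X)\to E_w$, and $f_0\in C(X)$ such that $h$ is continuous at
$f_0$ and $h^{-1}$, defined on the range of $h$, is continuous at
$h(f_0)$.
\item[(iii)] $X$ is a countable union of scattered compact subspaces.
\end{enumerate}
\end{theoremB}

Thus $C_p([0,1])$ is not homeomorphic to a subset of any Banach space
with the weak topology.

One may instead keep the continuity of $h$ and drop every other
assumption.  The map then behaves in several respects as if $C_p(X)$ were
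first countable.

\begin{theoremC}
Let $X$ be a Tychonoff space, let $E$ be a normed space, and let
$h\colon C_p(X)\to E_w$ be continuous.
\begin{enumerate}
\item[(i)] Each point of $C_p(X)$ has a neighbourhood on which $h$ is
norm bounded.
\item[(ii)] The map $h$ is $\tau_D$-continuous for some $D\subseteq X$
with $\abs D\le\dens E$.
\item[(iii)] If $H_n\subseteq C_p(X)$ and $f_0\in\overline{H_n}$ for all
$n\ge1$, then there are $f_n\in H_n$ such that $h(f_n)\to h(f_0)$ weakly.
\end{enumerate}
\end{theoremC}

For $E=\R$, part~(ii) is Arkhangel'ski\u{\i}'s factorisation lemma
\cite[0.2.3]{Arkhangelskii1992}.  Part~(i) has a precursor in
\cite{KLM2022}, where $h$ is shown to be bounded on the functions
supported near $x$, for all but finitely many $x\in X$.  It yields a
second extension of the theorems of \cite{KK2026,KM2026}.  We call $h$
\emph{open at $f_0$} if it maps neighbourhoods of $f_0$ to neighbourhoods
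of $h(f_0)$.

\begin{corollaryD}
Let $E$ be a Hausdorff locally convex space whose topology differs from
its weak topology.  Then a continuous map $C_p(X)\to E_w$ is neither a
quotient map nor open at any point.
\end{corollaryD}

For example, $C_k(Y)_w$, where $Y$ is Tychonoff and $C_k$ refers to the
compact-open topology, is homeomorphic to some $C_p(X)$ if and only if
all compact subsets of $Y$ are finite.

Neither continuity assumption in Theorem~A can be omitted.  The identity
$C_w(K)\to C_p(K)$ is continuous, and $C_p([0,1])$ admits a continuous
bijection onto $E_w$ for each separable infinite-dimensional Banach space
$E$ \cite[Proposition~1.3]{KM2026}.  The bound in Theorem~C(ii) is
attained for every infinite cardinal: if $X$ is the one-point
compactification of an infinite discrete space, then $\dens C(X)=\abs X$,
and the embedding $f\mapsto\arctan f$ of $C_p(X)$ in $C_w(X)$ requires
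$D=X$.  Finally, the arrow in Corollary~D cannot be reversed, since
$C_p(K)$ is a continuous open image of $C_w(K)^3$ for every compact $K$
(Proposition~\ref{prop:open}).

We use the closed support relations of Okunev, Krupski, and Marciszewski
\cite{Okunev1989,Okunev2011,KM2017}, and the proof of Theorem~C(i) adapts
the Baire category and cut-off argument of \cite{KK2026,KM2026}.  The main
new step is to average functionals attached to many different points of
$X$, and to show that no small set of coordinates can control the
average.

\section{Preliminaries}

We write $\N=\{1,2,\ldots\}$.  Unless the norm topology is specified,
subsets of $E^*$ carry the weak-star topology.  The ball $B_{E^*}$ is
then compact, of weight at most $\dens E$.  We identify bounded
continuous functions on $X$ with their extensions to $\beta X$.  Any
function on a finite subset of $\beta X$ extends to such a function.  We
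also use the fact that an uncountable separable metrisable space has no
isolated points after a suitable countable set is removed.

The first three lemmas are known.  A family $(F_\alpha)$ is a
\emph{$\Delta$-system with root $A$} if $F_\alpha\cap F_\beta=A$ whenever
$\alpha\ne\beta$.  For the following, see \cite[Lemma~2.2]{KK2026} and
\cite[Theorem~II.1.6]{Kunen1980}.

\begin{lemma}\label{lem:delta}
A sequence of distinct sets, each with at most $k$ elements, has a
subsequence which is a $\Delta$-system whose root has fewer than $k$
elements.  If $\kappa$ is an infinite cardinal, then every family of
$\kappa^+$ finite sets contains a $\Delta$-system of cardinality
$\kappa^+$.
\end{lemma}

The next lemma is \cite[Lemma~3.3]{KK2026} applied to $\beta X$, or
\cite[Lemma~2.3]{KM2026}.  It goes back to an observation in
\cite[p.~2796]{Sakai2006}.

\begin{lemma}\label{lem:cutoff}
Let $(A_n)$ be pairwise disjoint non-empty finite subsets of $X$ of
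bounded cardinality.  After passing to a subsequence, one can find
$u_n\in C(X,[0,1])$ such that $u_n=1$ on $A_n$ and $u_n\to0$ pointwise.
\end{lemma}

For the following facts, see \cite{Rudin1957},
\cite[III.1.2]{Arkhangelskii1992}, and
\cite[Theorem~8.5.4]{Semadeni1971}.

\begin{lemma}\label{lem:scattered}
Let $K$ be a compact Hausdorff space.  If $K$ is scattered, then every
Radon measure on $K$ is purely atomic, so the weak and pointwise
topologies agree on bounded subsets of $C(K)$; moreover, $C_p(K)$ is
Fr\'echet--Urysohn.  If $K$ is not scattered, then it maps continuously
onto $[0,1]$.
\end{lemma}

We also need a finite free-set lemma of the kind studied by Erd\H{o}s and
Hajnal \cite{ErdosHajnal1958}.  It has a standard probabilistic proof.

\begin{lemma}\label{lem:free}
Let $O_1,\ldots,O_n$ be infinite subsets of a set $T$ and let $q\in\N$.
Suppose that each non-empty finite $S\subseteq T$ is assigned a set
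$G(S)$ with $\abs{G(S)}\le q$ and $G(S)\cap S=\varnothing$.  Then there is
a finite $A\subseteq T$ which meets every $O_j$ and satisfies
$G(S)\cap A=\varnothing$ for all non-empty $S\subseteq A$.
\end{lemma}

\begin{proof}
Fix $N>qn2^n$ and an $N$-element subset of each $O_j$.  Choose
$x_1,\ldots,x_n$ from these subsets, uniformly and independently.  If
$\varnothing\ne J\subseteq\{1,\ldots,n\}$ and $j\notin J$, the event
$x_j\in G(\{x_i:i\in J\})$ has probability at most $q/N$.  There are at
most $n2^n$ such events, so for some choice none of them occurs.  Put
$A=\{x_1,\ldots,x_n\}$.  Given a non-empty $S\subseteq A$, let
$J=\{i:x_i\in S\}$.  Then $x_j\notin G(S)$ for $j\notin J$ by our choice,
and for $j\in J$ by assumption.
\end{proof}

\section{Proof of the main theorem}

Let $\Can\subseteq[0,1]$ be the Cantor set and let $\mathcal B$ be the
countable family of its clopen subsets.  Given vectors
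$(y_B)_{B\in\mathcal B}$ in a normed space $E$, we say that a finite set
$F\subseteq\Can$ \emph{controls} $\mu\in E^*$ if
\[
 \abs{\mu(y_B)}\le1\quad\text{for every }B\in\mathcal B
 \text{ with }B\cap F=\varnothing .
\]
Every finite superset of $F$ then controls $\mu$ as well.  Theorems~A
and~B rest on the following proposition.

\begin{proposition}\label{prop:key}
No family $(y_B)_{B\in\mathcal B}$ in a normed space $E$ has both of the
following properties.
\begin{enumerate}
\item[(a)] Every $\mu\in E^*$ is controlled by a finite set.
\item[(b)] For every $x\in\Can$ there are $r\in\N$ and
$\mu_{x,1},\ldots,\mu_{x,r}\in E^*$ such that
$\max_{i\le r}\mu_{x,i}(y_B)\ge4$ whenever $x\in B\in\mathcal B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that such a family exists.  By the Hahn--Banach theorem, both
properties persist when $E$ is replaced by the span of the family.  We
may therefore assume that $E$ is separable.

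\smallskip
\emph{Step 1: uniform choices.}
For each $x\in\Can$, choose a finite set $F_x\ni x$ which controls all
the $\mu_{x,i}$.  There are an uncountable $T\subseteq\Can$ and
$r,p,M\in\N$ such that, for every $x\in T$, property~(b) holds with this
$r$, $\abs{F_x}\le p$, and $\norm{\mu_{x,i}}\le M$ for $i\le r$.  By
Lemma~\ref{lem:delta}, we may assume that $(F_x)_{x\in T}$ is a
$\Delta$-system.  Removing its root from $T$, we obtain
\begin{equation}\label{eq:private}
                    F_x\cap T=\{x\}\qquad(x\in T).
\end{equation}
Give $T$ the separable metrisable topology induced by the injection
\[
 x\longmapsto(x,\mu_{x,1},\ldots,\mu_{x,r})\in\Can\times(MB_{E^*})^r .
\]
After removing countably many points, we may assume that $T$ has no
isolated points.  Let $(O_j)_{j\in\N}$ be a base of $T$ consisting of
non-empty, hence infinite, open sets.  For a non-empty finite
$S\subseteq T$ and $i\le r$, put
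\[
                 \mu_{S,i}=\frac1{\abs S}\sum_{x\in S}\mu_{x,i}.
\]

\smallskip
\emph{Step 2: averages that cannot be controlled from outside.}
Fix $n\in\N$.  For each pair $(S,i)$, let $G_n(S,i)$ be a set of at most
$n$ points which is disjoint from $S$ and controls $\frac13\mu_{S,i}$.
If there is no such set, put $G_n(S,i)=\varnothing$.  Apply
Lemma~\ref{lem:free} to $G(S)=\bigcup_{i\le r}G_n(S,i)$.  We obtain a
finite set $A_n\subseteq T$ which meets $O_1,\ldots,O_n$ and is disjoint
from the finite set
\[
     \bigcup\{G_n(S,i):\varnothing\ne S\subseteq A_n,\ i\le r\}.
\]
Choose $B_n\in\mathcal B$ which contains $A_n$ and is also disjoint from
this set.  Put
\[
            A_{n,i}=\{x\in A_n:\mu_{x,i}(y_{B_n})\ge4\}.
\]
By~(b), $A_n=\bigcup_{i\le r}A_{n,i}$.  These sets have the following
property.
\begin{enumerate}
\item[$(*)$] If $\varnothing\ne S\subseteq A_{n,i}$, then no set of at
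most $n$ points disjoint from $S$ controls $\frac13\mu_{S,i}$.
\end{enumerate}
Indeed, otherwise $G_n(S,i)$ would control $\frac13\mu_{S,i}$.  Since it
misses $B_n$, we would have $\mu_{S,i}(y_{B_n})\le3$, whereas
$S\subseteq A_{n,i}$ gives $\mu_{S,i}(y_{B_n})\ge4$.

\smallskip
\emph{Step 3: fixing the index $i$.}
Let $\mathcal U$ be a free ultrafilter on $\N$.  We claim that there are
$i\le r$ and a non-empty open $O\subseteq T$ such that
\begin{equation}\label{eq:dense}
 \{n:A_{n,i}\cap V\ne\varnothing\}\in\mathcal U
 \quad\text{for every non-empty open }V\subseteq O.
\end{equation}
If not, we can successively choose non-empty open sets
$W_1\supseteq\cdots\supseteq W_r$ such that
$\{n:A_{n,i}\cap W_i=\varnothing\}\in\mathcal U$ for each $i\le r$.  Then
$A_n\cap W_r=\varnothing$ for infinitely many $n$.  This is impossible,
because $W_r$ contains some $O_j$, and $A_n$ meets $O_j$ for all
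$n\ge j$.  Fix $i$ and $O$ satisfying \eqref{eq:dense}.

\smallskip
\emph{Step 4: averages with small controlling sets.}
Let $Q$ be the weak-star closed convex hull of $\{\mu_{x,i}:x\in O\}$.
It is compact.  For $k\in\N$, let $Q_k$ consist of those $\mu\in Q$ which
are controlled by a set of at most $k$ points.  The set
\[
 \{(\mu,z_1,\ldots,z_k)\in Q\times\Can^k:
                         \{z_1,\ldots,z_k\}\text{ controls }\mu\}
\]
is closed, since its complement is the union over $B\in\mathcal B$ of the
open sets $\{\mu\in Q:\abs{\mu(y_B)}>1\}\times(\Can\setminus B)^k$.
Hence its projection $Q_k$ is closed.  By~(a) and the Baire category
theorem, some $Q_k$ has non-empty interior in $Q$.

The averages $\frac1l\sum_{j=1}^l\mu_{x_j,i}$, where $l\in\N$ and the
points $x_j\in O$ need not be distinct, are dense in $Q$.  Thus one of
them lies in the interior of $Q_k$.  Repeating the list $x_1,\ldots,x_l$
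several times, we may assume that $l\ge2k$.  The average depends
continuously on $(x_1,\ldots,x_l)\in O^l$, and $O$ is a Hausdorff space
without isolated points.  Hence there are pairwise disjoint non-empty
open sets $V_1,\ldots,V_l\subseteq O$ such that $\mu_{S,i}\in Q_k$
whenever $S$ consists of one point from each $V_j$.

\smallskip
\emph{Step 5: the contradiction.}
By \eqref{eq:dense}, there is $n\ge k+kp$ such that $A_{n,i}$ meets every
$V_j$.  Let $S\subseteq A_{n,i}$ consist of one point from each $V_j$,
and let $F$ control $\mu_{S,i}$, with $\abs F\le k$.  Put
\[
 S_0=S\setminus F,\qquad S_1=S\cap F,\qquad
 F'=F\cup\bigcup_{x\in S_1}F_x .
\]
Then $\abs{S_1}\le k\le\abs{S_0}$ and $\abs{F'}\le n$.  By
\eqref{eq:private}, $F'\cap S_0=\varnothing$.  If $B\in\mathcal B$ misses
$F'$, then
\[
 \Bigl\lvert\sum_{x\in S_0}\mu_{x,i}(y_B)\Bigr\rvert
 \le\abs S\,\abs{\mu_{S,i}(y_B)}+\sum_{x\in S_1}\abs{\mu_{x,i}(y_B)}
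 \le\abs{S_0}+2\abs{S_1}\le3\abs{S_0}.
\]
Thus $F'$ controls $\frac13\mu_{S_0,i}$, contrary to $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The implication (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii).  After translations, we may assume that $f_0=0$
and $h(0)=0$.  We first show that $X$ is $\sigma$-compact.  This is
Okunev's argument \cite{Okunev1989}, which needs continuity at the origin
only.  For $n\in\N$, let $Y_n$ be the set of all
$(x,\mu_1,\ldots,\mu_n)\in\beta X\times(B_{E^*})^n$ such that, for every
$f\in C(\beta X)$,
\[
       \max_{i\le n}\abs{\mu_i(h(f))}<1/n
       \quad\Longrightarrow\quad\abs{f(x)}\le1 .
\]
For each fixed $f$, the implication fails on an open set.  Hence $Y_n$ is
compact, and so is its projection $X_n\subseteq\beta X$.  Continuity of
$h^{-1}$ at $0$ gives $X\subseteq\bigcup_nX_n$.  Conversely, let
$(x,\mu_1,\ldots,\mu_n)\in Y_n$.  By continuity of $h$ at $0$, there is a
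finite $F\subseteq X$ such that $\max_i\abs{\mu_i(h(f))}<1/n$ whenever
$f$ vanishes on $F$.  Thus no $f\in C(\beta X)$ vanishes on $F$ and
equals $2$ at $x$, which means that $x\in F$.  It follows that
$X=\bigcup_nX_n$.

Suppose that some $X_n$ is not scattered.  By Lemma~\ref{lem:scattered}
and Tietze's theorem in $\beta X$, there is a continuous surjection
$q\colon X\to[0,1]$.  For $u\in C(\Can)$, let $\tilde u\in C([0,1])$ be
the extension of $u$ which is affine on each gap of $\Can$.  The map
$u\mapsto\tilde u\circ q$ is a linear homeomorphic embedding of
$C_p(\Can)$ in $C_p(X)$.  Hence $h_0(u)=h(\tilde u\circ q)$ defines an
injection $h_0\colon C_p(\Can)\to E_w$ such that $h_0(0)=0$ and both
$h_0$ and $h_0^{-1}$ are continuous at $0$.

Put $y_B=h_0(\chi_B)$ for $B\in\mathcal B$.  Continuity of $h_0$ at $0$
gives property~(a) of Proposition~\ref{prop:key}.  Every weak
neighbourhood of $0$ contains a set of the form
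$\{y:\max_{i\le r}\mu_i(y)<4\}$ with $\mu_i\in E^*$.  Given $x\in\Can$,
continuity of $h_0^{-1}$ at $0$ therefore provides such a set whose
preimage under $h_0$ lies in $\{u:\abs{u(x)}<1\}$.  This set omits $y_B$
whenever $x\in B$, so (b) holds too.  This contradicts
Proposition~\ref{prop:key}.

(iii)$\Rightarrow$(i).  Write $X=\bigcup_{n\in\N}K_n$ with each $K_n$
non-empty, compact, and scattered.  The one-point compactification $L$ of
the topological sum of the $K_n$ is scattered.  For $f\in C(X)$, let
$e(f)\in C(L)$ be equal to $2^{-n}\arctan f$ on the $n$th summand and to
$0$ at infinity.  Then $e$ is a homeomorphic embedding of $C_p(X)$ in
$C_p(L)$ with norm-bounded range.  By Lemma~\ref{lem:scattered}, it is
also an embedding in $C_w(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Suppose that $h$ exists.  We may assume that $f_0=0$ and $h(0)=0$.  By
Theorem~B and the last part of its proof, $C_p(X)$ embeds in $C_p(L)$ for
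a scattered compact space $L$.  Hence $C_p(X)$ is Fr\'echet--Urysohn.  As
in \cite{KM2017,KLM2022}, we finish by using the failure of this property
in $E_w$.

Choose an $n$-dimensional subspace $E_n\subseteq E$ for each $n\in\N$,
and put $\Sigma=\bigcup_n\{y\in E_n:\norm y=n\}$.  Every subspace of
finite codimension meets $\Sigma$, so $0$ is in the weak closure of
$\Sigma$.  Since $h^{-1}$ is continuous at $0$, the closure of
$h^{-1}(\Sigma)$ contains $0$.  Take $f_n\in h^{-1}(\Sigma)$ with
$f_n\to0$.  Then $(h(f_n))$ is a weakly null sequence in $\Sigma$.  Being
bounded, it lies in finitely many of the spheres forming $\Sigma$.  Their
union is a compact set which omits $0$, a contradiction.
\end{proof}

\section{Continuous maps}

Until the proof of Theorem~C is complete, $E$ is a normed space and
$h\colon C_p(X)\to E_w$ is continuous.  For a finite $F\subseteq X$ and
$m\in\N$, put $U(F,m)=\{f\in C(X):\abs{f(x)}<1/m\text{ for }x\in F\}$.

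The first proof follows \cite{KK2026,KM2026}, with the whole dual space
in place of the linearly independent arc used there.

\begin{proposition}\label{prop:bounded}
Each point of $C_p(X)$ has a neighbourhood on which $h$ is norm bounded.
\end{proposition}

\begin{proof}
We may assume that the point is $0$ and that $h(0)=0$.  In this proof
$E^*$ carries its norm topology.  For finite $F\subseteq X$, $m\in\N$,
and $k\ge0$, put
\[
 Z(F,m)=\{\mu\in E^*:\abs{\mu(h(f))}\le1\text{ for all }f\in U(F,m)\},
 \qquad D_{k,m}=\bigcup_{\abs F\le k}Z(F,m),
\]
and let $D_{-1,m}=\varnothing$.  The sets $Z(F,m)$ are closed and
absolutely convex.  They cover $E^*$ because $h$ is continuous at $0$.

We claim that if $\mu_n\in Z(F_n,m)$, where the sets $F_n$ are distinct
and have at most $k$ points, and $\mu_n\to\mu$, then $\mu\in D_{k-1,m}$.
By Lemmas~\ref{lem:delta} and~\ref{lem:cutoff}, we may assume that
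$(F_n)$ is a $\Delta$-system with root $A$, where $\abs A<k$, and that
there are $u_n\in C(X,[0,1])$ with $u_n=1$ on $F_n\setminus A$ and
$u_n\to0$ pointwise.  Let $f\in U(A,m)$.  The functions $g_n=(1-u_n)f$
belong to $U(F_n,m)$ and converge pointwise to $f$.  Thus $(h(g_n))$
converges weakly to $h(f)$ and is norm bounded.  Consequently,
$\abs{\mu(h(f))}=\lim_n\abs{\mu_n(h(g_n))}\le1$.  So $\mu\in Z(A,m)$, as
required.

The claim shows that the family $(Z(F,m))_{\abs F\le k}$ is locally
finite at each point outside $D_{k-1,m}$.  In particular, every $D_{k,m}$
is closed.  By the Baire category theorem, some $D_{k,m}$ has non-empty
interior.  Take $k$ minimal for this $m$, and choose an interior point of
$D_{k,m}$ outside $D_{k-1,m}$.  A ball about this point is covered by
finitely many sets $Z(F,m)$, so one of them has non-empty interior.
Being absolutely convex, it contains $\delta B_{E^*}$ for some
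$\delta>0$.  Hence $\norm{h(f)}\le1/\delta$ for $f\in U(F,m)$.
\end{proof}

For a finite $F\subseteq X$ and a family $I=(I_x)_{x\in F}$ of non-empty
open intervals with rational endpoints, we call
\[
           [F;I]=\{f\in C(X):f(x)\in I_x\text{ for all }x\in F\}
\]
a \emph{box}.  Boxes are non-empty and form a base of $C_p(X)$.

\begin{lemma}\label{lem:boxes}
Let $\kappa$ be an infinite cardinal.  Suppose that $h$ is not
$\tau_D$-continuous for any $D\subseteq X$ with $\abs D\le\kappa$.  Then
there are a box $W$, numbers $a<b$ and $k\in\N$, non-empty open intervals
$I_1,\ldots,I_k,J_1,\ldots,J_k$, and tuples
\[
 p_\alpha=(\mu_\alpha,x^\alpha_1,\ldots,x^\alpha_k)\in B_{E^*}\times X^k
 \qquad(\alpha<\kappa^+)
\]
such that the points $x_i^\alpha$ are distinct for distinct pairs
$(\alpha,i)$, and each of these tuples $(\mu,x_1,\ldots,x_k)$ satisfies,
for every $f\in W$,
\begin{equation}\label{eq:switch}
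\begin{aligned}
 f(x_i)\in I_i\text{ for all }i\le k
        &\quad\Longrightarrow\quad\mu(h(f))\le a,\\
 f(x_i)\in J_i\text{ for all }i\le k
        &\quad\Longrightarrow\quad\mu(h(f))\ge b.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Call $x\in X$ \emph{essential} if there are $\mu\in B_{E^*}$, rationals
$a<b$, and boxes $[F;I]$ and $[F;J]$, with $x\in F$ and $I_z=J_z$ for
$z\ne x$, such that $\mu\circ h\le a$ on $[F;I]$ and $\mu\circ h\ge b$ on
$[F;J]$.  Let $D$ be the set of essential points.  We show that $h$ is
$\tau_D$-continuous.

Let $\mu\in B_{E^*}$ and $\mu(h(f))<a$, with $a$ rational.  Among the
boxes $[F;I]$ containing $f$ on which $\mu\circ h\le a$, choose one with
$\abs F$ minimal.  Let $x\in F$.  By minimality, there are $g\in C(X)$
and a rational $b>a$ such that $\mu(h(g))>b$ and $g(z)\in I_z$ for
$z\in F\setminus\{x\}$.  Choose a box $[G;J]$ containing $g$ on which
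$\mu\circ h\ge b$, with $G\supseteq F$ and $J_z\subseteq I_z$ for
$z\in F\setminus\{x\}$.  Replacing $J_x$ by $I_x$ turns it into a box
contained in $[F;I]$, so $x$ is essential.  Thus $F\subseteq D$.  It
follows that $\mu\circ h$ is $\tau_D$-upper semicontinuous.  The same
holds for $-\mu$, so $h$ is $\tau_D$-continuous.

By assumption, we can now choose distinct essential points $z_\alpha$,
$\alpha<\kappa^+$, together with witnessing functionals $\mu_\alpha$,
rationals, and boxes over finite sets $F_\alpha$.  By
Lemma~\ref{lem:delta}, we may assume that $(F_\alpha)$ is a
$\Delta$-system whose root $A$ contains no $z_\alpha$.  Enumerate
$F_\alpha\setminus A$ as $x^\alpha_1,\ldots,x^\alpha_k$.  There are only
countably many possibilities for $k$, $a$, $b$, and the intervals
attached to the points of $A$ and to $x^\alpha_1,\ldots,x^\alpha_k$.  We
may therefore assume that none of these depends on $\alpha$.  The two
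witnessing boxes have the same intervals over $A$, and these intervals
define $W$.
\end{proof}

\begin{proposition}\label{prop:metric}
If $X$ is compact and metrisable, then $h$ is $\tau_D$-continuous for
some countable $D\subseteq X$.
\end{proposition}

\begin{proof}
Since $C_p(X)$ is separable, the span of the range of $h$ is weakly
separable, and hence norm separable.  We may thus assume that $B_{E^*}$
is metrisable.  Suppose that the conclusion fails, and apply
Lemma~\ref{lem:boxes} with $\kappa=\aleph_0$.

Let $T$ be a non-empty subset of $\{p_\alpha:\alpha<\omega_1\}$ without
isolated points.  Passing to a non-empty relatively open subset, we may
assume that $T\subseteq B_{E^*}\times K_1\times\cdots\times K_k$, where
the sets $K_i\subseteq X$ are compact and pairwise disjoint.  Let $R$ be
the closure of $T$, with a fixed compatible metric.  For each $f\in W$,
the tuples violating \eqref{eq:switch} form an open set.  Hence all
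members of $R$ satisfy \eqref{eq:switch}.

Every non-empty open subset $O$ of $R$ contains two points of $T$, and
these differ in each of their last $k$ coordinates.  So $O$ contains the
closures of two non-empty open sets, of arbitrarily small diameter, such
that these closures have disjoint projections to each $K_i$.  Iterating
this along the binary tree, we obtain a continuous map
\[
 \Omega=\{0,1\}^\N\longrightarrow R,\qquad
 t\longmapsto(\nu_t,x_1(t),\ldots,x_k(t)),
\]
for which each $x_i\colon\Omega\to K_i$ is injective.  Let $\lambda$ be
the usual product probability measure on $\Omega$, and define
$\nu\in B_{E^*}$ by $\nu(y)=\int_\Omega\nu_t(y)\,d\lambda(t)$.

Fix $f_0\in W$ and put $\varepsilon=(b-a)/4$.  By
Proposition~\ref{prop:bounded} and the continuity of $\nu\circ h$, there
are a finite $G\subseteq X$ and $M\ge\max\{\abs a,\abs b\}$ such that
every $f\in C(X)$ agreeing with $f_0$ on $G$ satisfies
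\begin{equation}\label{eq:near}
 f\in W,\qquad\norm{h(f)}\le M,\qquad
 \abs{\nu(h(f))-\nu(h(f_0))}<\varepsilon .
\end{equation}
Only finitely many $t\in\Omega$ have $x_i(t)\in G$ for some $i$.  Choose
a compact $N\subseteq\Omega$ which omits them and satisfies
$2M\lambda(\Omega\setminus N)\le\varepsilon$.  The compact sets
$G,x_1(N),\ldots,x_k(N)$ are pairwise disjoint.  Hence there are
$f,g\in C(X)$ which agree with $f_0$ on $G$ and satisfy
$f(x_i(N))\subseteq I_i$ and $g(x_i(N))\subseteq J_i$ for all $i$.
Integrating \eqref{eq:switch} over $N$, we get
\[
 \nu(h(f))\le a\lambda(N)+M\lambda(\Omega\setminus N)\le a+\varepsilon,
\]
and likewise $\nu(h(g))\ge b-\varepsilon$.  Thus
$\nu(h(g))-\nu(h(f))\ge2\varepsilon$, contrary to \eqref{eq:near}.
\end{proof}

We pass to arbitrary $X$ by applying Proposition~\ref{prop:metric} to a
suitable metrisable image of $\beta X$.

\begin{proposition}\label{prop:fragment}
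Let $f_0\in C(X)$, let $\varepsilon>0$, and let $P\subseteq B_{E^*}$ be
non-empty and closed.  There are a non-empty relatively open
$V\subseteq P$ and a neighbourhood $U$ of $f_0$ in $C_p(X)$ such that
\[
        \abs{\mu(h(f))-\mu(h(f_0))}\le\varepsilon
        \qquad(\mu\in V,\ f\in U).
\]
\end{proposition}

\begin{proof}
Assume that $f_0=0$ and $h(0)=0$, and suppose that the conclusion fails.
Let $V\subseteq P$ be non-empty and relatively open, let $m\in\N$, and
let $F\subseteq\beta X$ be finite.  There are $f\in U(F\cap X,m)$ and
$\mu\in V$ with $\abs{\mu(h(f))}>\varepsilon$.  By continuity, the same
inequality holds for every function agreeing with $f$ on some finite set
$G$ with $F\cap X\subseteq G\subseteq X$.  In particular, it holds for a
function $g\in C(\beta X)$ which equals $f$ on $G$ and vanishes on
$F\setminus X$.  This function satisfies $\abs g<1/m$ on $F$.  By
compactness of $(\beta X)^m$, there is therefore a finite set
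$\mathcal G(V,m)\subseteq C(\beta X)$ with the following property.
\begin{enumerate}
\item[$(**)$] For all $z_1,\ldots,z_m\in\beta X$ there are
$g\in\mathcal G(V,m)$ and $\mu\in V$ such that
$\max_{i\le m}\abs{g(z_i)}<1/m$ and $\abs{\mu(h(g))}>\varepsilon$.
\end{enumerate}

For $\mathcal G\subseteq C(\beta X)$, let $\mathcal V(\mathcal G)$
consist of $P$ and all non-empty finite intersections of sets
$\{\mu\in P:\mu(h(g))\in I\}$, where $g\in\mathcal G$ and $I$ is an open
interval with rational endpoints.  Closing off in countably many steps,
we obtain a countable $\mathcal G$ which contains $\mathcal G(V,m)$ for
all $V\in\mathcal V(\mathcal G)$ and $m\in\N$.

Define $q\colon\beta X\to\R^{\mathcal G}$ by
$q(z)=(g(z))_{g\in\mathcal G}$.  The space $K=q(\beta X)$ is compact and
metrisable, and $u\mapsto h(u\circ q)$ is a continuous map from $C_p(K)$
to $E_w$.  By Proposition~\ref{prop:metric}, this map is continuous for
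pointwise convergence on some set $\{q(z_i):i\in\N\}$, where
$z_i\in\beta X$.  Each $g\in\mathcal G$ has the form $u\circ q$ with
$u\in C(K)$.  Hence $P$ is the union of the sets
\[
 P_m=\bigl\{\mu\in P:\abs{\mu(h(g))}\le\varepsilon
 \text{ for all }g\in\mathcal G\text{ with }
 \max\nolimits_{i\le m}\abs{g(z_i)}<1/m\bigr\}.
\]
Define $\rho\colon P\to\R^{\mathcal G}$ by
$\rho(\mu)=(\mu(h(g)))_{g\in\mathcal G}$.  The sets $\rho(P_m)$ are
compact and $P_m=\rho^{-1}(\rho(P_m))$.  By the Baire category theorem in
$\rho(P)$, some $P_m$ contains a set $V\in\mathcal V(\mathcal G)$.  Since
$\mathcal G(V,m)\subseteq\mathcal G$, this contradicts $(**)$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Part~(i) is Proposition~\ref{prop:bounded}.

(ii) Suppose that the assertion fails, and apply Lemma~\ref{lem:boxes}
with $\kappa=\dens E$.  Remove from $B_{E^*}$ all open sets which contain
$\mu_\alpha$ for at most $\kappa$ indices $\alpha$, and let $P$ be the
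remaining closed set.  As $B_{E^*}$ has weight at most $\kappa$, we have
$\mu_\alpha\in P$ for all but at most $\kappa$ indices.  So $P$ is
non-empty, and each of its non-empty relatively open subsets contains
$\mu_\alpha$ for infinitely many $\alpha$.

Fix $f_0\in W$, and take $V$ and $U$ from
Proposition~\ref{prop:fragment} with $\varepsilon=(b-a)/3$.  Let
$G\subseteq X$ be a finite set such that all functions agreeing with
$f_0$ on $G$ lie in $U\cap W$.  Choose $\alpha$ with $\mu_\alpha\in V$
and $x_1^\alpha,\ldots,x_k^\alpha\notin G$.  There are $f,g\in U\cap W$
with $f(x_i^\alpha)\in I_i$ and $g(x_i^\alpha)\in J_i$ for all $i$.  By
\eqref{eq:switch},
$b-a\le\mu_\alpha(h(g))-\mu_\alpha(h(f))\le2\varepsilon$, a
contradiction.

(iii) Assume that $f_0=0$ and $h(0)=0$.  For each $j\in\N$, repeated use
of Proposition~\ref{prop:fragment} gives a strictly decreasing
transfinite sequence of closed sets $P^j_\xi$, running from $B_{E^*}$ to
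$\varnothing$ with intersections taken at limit stages, and
neighbourhoods $U^j_\xi$ of $0$ such that
\begin{equation}\label{eq:layers}
 \abs{\nu(h(f))}\le1/j
 \qquad(\nu\in P^j_\xi\setminus P^j_{\xi+1},\ f\in U^j_\xi).
\end{equation}
If $N\subseteq B_{E^*}$ is non-empty and closed, then by compactness
there is a largest ordinal $\xi$ with $N\cap P^j_\xi\ne\varnothing$.
Denote it by $\xi_j(N)$.

We construct the functions $f_n$ together with finite covers
$\mathcal N_n$ of $B_{E^*}$ by non-empty closed sets, starting from
$\mathcal N_1=\{B_{E^*}\}$.  Given $\mathcal N_n$, choose
\[
 f_n\in H_n\cap\bigcap\{U^j_{\xi_j(N)}:j\le n,\ N\in\mathcal N_n\}.
\]
Write each member of $\mathcal N_n$ as a finite union of non-empty closed
sets on which all the functions $\mu\mapsto\mu(h(f_i))$, $1\le i\le n$,
have oscillation at most $1/n$.  These sets form $\mathcal N_{n+1}$.

Fix $\mu\in B_{E^*}$ and $j\in\N$.  Choose a decreasing sequence of sets
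$N_n\in\mathcal N_n$ containing $\mu$.  The ordinals $\xi_j(N_n)$ do not
increase, so they have a constant value $\xi$ for $n\ge n_0$, where we
may take $n_0\ge j$.  By compactness, there is
$\nu\in P^j_\xi\cap\bigcap_nN_n$.  Then $\nu\notin P^j_{\xi+1}$, and
$\nu(h(f_n))=\mu(h(f_n))$ for every $n$.  For $n\ge n_0$ we have
$f_n\in U^j_\xi$, so \eqref{eq:layers} gives $\abs{\mu(h(f_n))}\le1/j$.
Hence $h(f_n)\to0$ weakly.
\end{proof}

\begin{proof}[Proof of Corollary~D]
Let $h\colon C_p(X)\to E_w$ be continuous.  A continuous seminorm whose
kernel has finite codimension is weakly continuous.  Hence $E$ has a
continuous seminorm $p$ for which the normed space $E/\ker p$ is
infinite-dimensional.  The canonical map $E\to E/\ker p$ is continuous
for the weak topologies, so $p\circ h$ is locally bounded by
Proposition~\ref{prop:bounded}.

Choose linearly independent linear functionals $\mu_n$ on $E$ with
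$\abs{\mu_n}\le p$, and consider the seminorm
$s=\sum_{n\ge1}2^{-n}\abs{\mu_n}$.  It does not vanish identically on any
subspace of finite codimension, so it is unbounded on every non-empty
weakly open set.  On the other hand, the series defining $s\circ h$
converges locally uniformly, so $s\circ h$ is continuous.  If $h$ were a
quotient map, $s$ would be weakly continuous.  If $h$ were open at $f_0$,
then $s$ would be bounded on a weak neighbourhood of $h(f_0)$.  Both are
impossible.
\end{proof}

The proofs of Theorems~A, B, and~C and of Corollary~D apply without
change to the subspace $C_p^*(X)$ of bounded functions.  We end with the
open map announced in the introduction.

\begin{proposition}\label{prop:open}
For every compact Hausdorff space $K$, the map $(u,v,w)\mapsto uv+w$ is a
continuous open surjection from $C_w(K)^3$ onto $C_p(K)$.
\end{proposition}

\begin{proof}
Continuity and surjectivity are clear.  Fix $a,b,c\in C(K)$, measures
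$\mu_1,\ldots,\mu_n\in B_{C(K)^*}$, and $\varepsilon>0$.  Let $O$ be the
basic neighbourhood of $(a,b,c)$ consisting of all $(u,v,w)$ for which
$\mu_j(u-a)$, $\mu_j(v-b)$, and $\mu_j(w-c)$ have modulus less than
$2\varepsilon$ for every $j$.  Let $\mathcal M$ be the span of the
measures $\mu_j$ and $b\mu_j$.  For a finite $F\subseteq K$, the members
of $\mathcal M$ whose supports miss $F$ form a linear subspace.  Choose
$F$ which minimises its dimension.  Then $F$ meets the support of every
non-zero member of $\mathcal M$.

It suffices to show that the image of $O$ contains $ab+c+d$ whenever
$d\in C(K)$ and $\abs d<\varepsilon$ on $F$.  Put
$V=\{x\in K:\abs{d(x)}<\varepsilon\}$.  Since $F\subseteq V$, the
continuous functions vanishing outside $V$ separate the points of the
finite-dimensional space $\mathcal M$.  Hence one of them, say $s$,
satisfies $\mu(s)=\mu(1)$ for all $\mu\in\mathcal M$.  The function
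$r=1-s$ equals $1$ outside $V$, and $\mu_j(r)=\mu_j(br)=0$ for all $j$.
Let $d_1$ be the truncation of $d$ to $[-\varepsilon,\varepsilon]$ and
put $d_0=d-d_1$.  As $d_0$ vanishes on $V$, we have $rd_0=d_0$.  For
$t>0$, set
\[
     u=a+tr,\qquad v=b+d_0/t,\qquad w=c+d_1-tbr-ad_0/t .
\]
Then $uv+w=ab+c+d$, and $(u,v,w)\in O$ for all sufficiently large $t$.
\end{proof}

\end{document}
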